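\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\rE}{\mathscr{E}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\rG}{\mathscr{G}}
\newcommand{\rH}{\mathscr{H}}
\newcommand{\rL}{\mathscr{L}}
\newcommand{\tG}{\widetilde{\mathscr{G}}}

\title{A short proof of the white noise representation of\\
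Ray--Knight theorems for the Bass--Burdzy flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang \cite{wang} showed that the local times of the Bass--Burdzy flow, taken at inverse local times and read in the space variable, solve stochastic equations driven by a single white noise. The result allows the driving Brownian motion to have a drift and to be perturbed at its maximum. We give a short, self-contained proof for the whole range of parameters. The main observation is that one excursion of a flow line can be removed without changing the local times on one side of it. Combined with It\^o's representation theorem and an isometry, this replaces the gluing of excursions and the proof that the glued processes are independent. The differentiability of the flow is read off from a formula for the distance between two solutions.
\end{abstract}

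\section{Introduction}

Fix $\delta\ge0$, $\mu>0$ and $\lambda\in\{-1,1\}$, and let $\beta$ be a standard Brownian motion. This note is about the equations
\begin{equation}\label{eq:flow}
\cR_t(x)=x+X_t+\lambda\int_0^t\ind_{\{\cR_s(x)>0\}}\dd s,\qquad t\ge0,\ x\in\bR,
\end{equation}
which share the driving process $X$ determined by
\begin{equation}\label{eq:X}
X_t=\beta_t+\delta t+\Big(1-\frac1\mu\Big)M_t,\qquad M_t:=\sup_{s\le t}X_s.
\end{equation}
For $\mu=1$ the solutions form the flow of Bass and Burdzy \cite{bb}. The perturbation at the maximum was added by Wang \cite{wang}. Each $\cR_t$ is an increasing homeomorphism of $\bR$, and we write $Y_t$ for its zero. Let $L^x_t$ be the semimartingale local time of $\cR(x)$ at $0$, and put
\[
\tau_a(x):=\inf\{t>0:L_t^x>a\},\qquad \kappa(\ell):=\lambda(e^{\lambda\ell}-1),\qquad \rho(t,x):=\kappa(L_t^x).
\]
The field $L$ has a continuous version, and $\rho$ is the occupation density of $Y$. There are two regimes.
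\begin{enumerate}[(i)]
\item (Transience) If $\mu\delta+\lambda>0$, that is, if $\lambda=1$ or $\mu\delta>1$, then $Y_t\to-\infty$.
\item (Recurrence) Otherwise $L_\infty^x=\infty$ almost surely, for each $x$.
\end{enumerate}
All of these facts are proved in Section~\ref{s:flow}.

\paragraph{Ray--Knight theorems}
When $\mu=1$, the law of $y\mapsto L^y_T$ at the times $T=\tau_a(x)$ and $T=\infty$ was found by Bass and Burdzy \cite{bb} for some parameters and by Hu and Warren \cite{hw} in general; see also Warren \cite{warren}. For perturbed reflecting Brownian motion, A\"id\'ekon, Hu and Shi \cite{ahs} described the Ray--Knight processes jointly, as solutions of equations driven by one white noise. Li, Li and Zhang \cite{llz} did the same for L\'evy forests, and Wang \cite{wang} for the flow \eqref{eq:flow}.

The noise is defined as follows. Let $\bH:=\bR_+\times\bR$ and $\gamma_s:=(\rho(s,Y_s),Y_s)\in\bH$. Take a white noise $\tW$ on $\bH$ independent of $\beta$, and for $g\in L^2(\bH)$ set
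\begin{equation}\label{eq:W}
\cW(g):=\int_0^\infty g(\gamma_s)\dd\beta_s+\tW(\widetilde g),\qquad
\widetilde g(\ell,z):=g(\ell,z)\ind_{\{\ell\ge\rho(\infty,z)\}}.
\end{equation}
The last term is a Wiener integral, taken conditionally on $\beta$. For $\eta\ge0$, write
\[
\cA_\eta:=2\kappa(\ell)\frac{\dd^2}{\dd\ell^2}+2\big(\eta-\delta\kappa(\ell)\big)\frac{\dd}{\dd\ell}.
\]
Our aim is a short proof of the following result. Its case $\mu=1$ is \cite[Theorem 1.2]{wang}.

\begin{theorem}[{\cite[Theorem 1.5]{wang}}]\label{thm:main}
Formula \eqref{eq:W} defines a white noise on $\bH$, and the following statements hold.
\begin{enumerate}[(i)]
\item Let $x\in\bR$, $a\ge0$ and $T=\tau_a(x)$. Almost surely on $\{T<\infty\}$, we have $L^x_T=a$ and
\begin{equation}\label{eq:main}
L_T^y=L_T^x-2\int_x^y\cW\big([0,\kappa(L_T^z)],\dd z\big)+\frac2\mu(x^--y^-)-2\delta\int_x^y\kappa(L_T^z)\dd z,\qquad y\ge x.
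\end{equation}
Given $\{T<\infty\}$, the process $(L_T^y:y\ge x)$ is a diffusion with generator $\cA_{1/\mu}$ while $y<0$ and $\cA_0$ while $y\ge0$. For $y\ge x^+$ it is absorbed at $0$.

\item In the transient regime, almost surely $L^x_\infty<\infty$ for all $x$, and \eqref{eq:main} holds with $T=\infty$. The variable $\exp(-L^0_\infty)$ has the law $\mathrm{beta}(c,1/\mu)$, where $c=\delta+1$ if $\lambda=1$ and $c=\delta-1/\mu$ if $\lambda=-1$. Given $L_\infty^0=b$, the processes $(L_\infty^y:y\ge0)$ and $(L_\infty^{-y}:y\ge0)$ are independent diffusions started from $b$, with generators $\cA_0$ and $\cA_{1/\mu}$ respectively. The first one is absorbed at $0$.
\end{enumerate}
\end{theorem}

Wang applies this theorem to Jacobi flows and to a question raised in \cite{jacobi}, and also proves a companion equation for $y\le x$ in the recurrent regime. We do not revisit those separate results.

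\paragraph{The method}
Tanaka's formula gives \eqref{eq:main} with $\int_0^T\ind_{\{x\le Y_s<y\}}\dd\beta_s$ in place of the white noise integral. The difficulty is to identify these two integrals, since one is adapted in time and the other in space. Following \cite{ahs}, the proof in \cite{wang} glues together the excursions of $Y$ on each side of a level, and prolongs one of the glued processes by an auxiliary Brownian motion. It shows that the two processes are independent by an approximation with up- and down-crossings, and then transfers stochastic integrals to enlarged, time-changed filtrations.

We remove a single excursion instead. Suppose that $Y_t>y$, and let $d$ be the next time at which $Y$ equals $y$. The state at time $d$ of the driving process and of all flow lines started below $y$ is already known at time $t$. Hence nothing is learnt about the local times below $y$ during $[t,d]$. It follows that they are orthogonal to every It\^o integral carried by $\{s:Y_s>y\}$, and a covariance computation then identifies the two integrals. The argument is the same for all parameters and in both regimes.

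We also shorten the preliminaries. The identity $\partial_x\cR_t(x)=e^{\lambda L^x_t}$ is obtained in the appendix of \cite{wang} by smoothing the coefficient and using $\mathcal H^p$ estimates. Here it comes from letting two starting points merge in formula \eqref{eq:gap} below.

\paragraph{Related ideas}
The use of Tanaka's formula for Ray--Knight theorems is classical \cite{jeulin,nrw}. The first term of \eqref{eq:W} comes from \cite{ahs} and the second from \cite{wang}. For Brownian motion, the orthogonality just described is a known property of the excursion filtration of Walsh \cite{walsh78}; see \cite{mcgill,rwalsh} and \cite[Section XI.2]{ry}. What we add is a direct proof of it for the flow, and the observation that no independence statement about glued excursions is needed. The derivative formula goes back to \cite{bb,hw} when $\mu=1$, and related results appear in \cite{attanasio,ap,dremaux}. The change of scale in Section~\ref{s:flow} is a variant of the one in \cite{wang}, where formula \eqref{eq:gap} is used for moment bounds. The identification of the beta law by stationarity is also taken from \cite{wang}. None of the results of these papers is assumed: we use only textbook stochastic calculus and one-dimensional diffusion theory.

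\paragraph{Organization}
Section~\ref{s:prelim} constructs the flow and its local times, and recalls the white noise integral. Section~\ref{s:cut} contains the removal argument. Theorem~\ref{thm:main} is proved in Section~\ref{s:noise}.

\paragraph{Notation}
We write $(\rF_t)$ for the augmented filtration of $\beta$, and $x^\pm=\max(\pm x,0)$. All $\sigma$-fields are completed. The norm of $L^2(\bH)$ is $\|\cdot\|$, and that of $L^p(\bP)$ is $\|\cdot\|_p$. A Borel function $g(\ell,z)$ on $\bH$ \emph{lives below} $y$ if it vanishes for $z\ge y$, and \emph{lives above} $y$ if it vanishes for $z\le y$.

\section{Preliminaries}\label{s:prelim}

\subsection{The flow and its local times}\label{s:flow}

By \eqref{eq:X}, $M_t-X_t=M_t/\mu-(\beta_t+\delta t)$. Skorokhod's lemma therefore shows that the unique solution of \eqref{eq:X} is the one with $M_t=\mu\sup_{s\le t}(\beta_s+\delta s)$. In particular $M_\infty=\infty$ and $X_t/t\to\mu\delta$. Moreover, for any $d\ge0$,
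\begin{equation}\label{eq:shift}
X_{d+s}-X_d=b_s+(\mu-1)\Big(\sup_{r\le s}b_r-(M_d-X_d)\Big)^+,\qquad\text{where } b_s:=\beta_{d+s}-\beta_d+\delta s.
\end{equation}
For $m\ge0$, let $\sigma_m:=\inf\{t:X_t=m\}=\inf\{t:\beta_t+\delta t=m/\mu\}$. By \eqref{eq:shift}, $X_{\sigma_m+\cdot}-m$ has the law of $X$.

\begin{proposition}\label{p:flow}
For each $x$, equation \eqref{eq:flow} has a pathwise unique solution, and
\begin{equation}\label{eq:tanaka}
\frac12L_t^x=\cR_t^-(x)-x^-+\int_0^t\ind_{\{\cR_s(x)\le0\}}(\dd\beta_s+\delta\,\dd s)+\Big(1-\frac1\mu\Big)(M_t\wedge x^-).
\end{equation}
The fields $\cR$ and $L$ have versions that are continuous in $(t,x)$ and satisfy, almost surely,
\begin{equation}\label{eq:derivative}
\cR_t(y)-\cR_t(x)=\int_x^ye^{\lambda L_t^z}\dd z\qquad\text{for all }t\ge0,\ x<y.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the distance between two solutions.}
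Let $\psi(r):=\int_0^re^{-2\lambda u^+}\dd u$, so that $\psi'=1-2\lambda\psi^+$. The It\^o--Tanaka formula, applied to $\psi$ and to its inverse, shows that $\cR(x)$ solves \eqref{eq:flow} if and only if $\xi=\psi(\cR(x))$ solves
\begin{equation}\label{eq:xi}
\dd\xi_t=(1-2\lambda\xi_t^+)\,\dd X_t
\end{equation}
with $\xi_0=\psi(x)$. The coefficient is Lipschitz. Such an equation has a unique adapted solution for any continuous semimartingale $X$ and any initial value measurable at time $0$ \cite[Theorem V.6]{protter}. Two solutions satisfy $\dd(\bar\xi-\xi)=-2\lambda\theta\,(\bar\xi-\xi)\,\dd X$, where $\theta:=(\bar\xi^+-\xi^+)/(\bar\xi-\xi)\in[0,1]$ and $0/0:=0$. Hence
\begin{equation}\label{eq:gap}
\bar\xi_t-\xi_t=(\bar\xi_0-\xi_0)\exp\Big(-2\lambda\int_0^t\theta_s\dd X_s-2\int_0^t\theta_s^2\dd s\Big),
\end{equation}
and distinct solutions never meet. The range of $\psi$ is $\bR$ if $\lambda=-1$. It is $(-\infty,\frac12)$ if $\lambda=1$, and then the constant $\frac12$ solves \eqref{eq:xi}. So $\xi$ stays in the range of $\psi$, which proves existence and uniqueness for \eqref{eq:flow}.

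Let $\zeta_n:=n\wedge\inf\{t:|X_t|\ge n\}$. For $t\le\zeta_n$ and $|x|\le n$ we have $M_t\le n$ and $|\cR_t(x)|\le3n$. The function $\psi$ is bi-Lipschitz on $[-3n,3n]$. Up to time $\zeta_n$, the exponent in \eqref{eq:gap} is a bounded process plus a martingale with bracket at most $4n$. Thus, for every $p\ge1$,
\begin{equation}\label{eq:moment}
\Big\|\sup_{t\le\zeta_n}|\cR_t(y)-\cR_t(x)|\Big\|_p\le C_{n,p}|y-x|,\qquad x,y\in[-n,n].
\end{equation}
Kolmogorov's criterion gives a continuous version of $\cR$, which is nondecreasing in $x$.

\smallskip
\emph{Step 2: Tanaka's formula.}
The integral in \eqref{eq:flow} vanishes until the solution reaches $0$. Therefore
\begin{equation}\label{eq:free}
\cR_s(z)=z+X_s\qquad\text{whenever }z\le-M_s,
\end{equation}
first for rational $z$ and then for all $z$ by continuity. If $s$ is in the support of $\dd M$, then $X_s=M_s$, so $\cR_s(-M_s)=0$. Fix $x$. Almost surely $\cR(x)$ meets no $\cR(q)$ with $q\ne x$ rational, so at such times $\cR_s(x)$ has the sign of $x+M_s$. Consequently $\dd M$ does not charge the zeros of $\cR(x)$, and
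\[
\int_0^t\ind_{\{\cR_s(x)\le0\}}\dd M_s=\int_0^t\ind_{\{M_s\le-x\}}\dd M_s=M_t\wedge x^-.
\]
Now \eqref{eq:tanaka} is Tanaka's formula for $\cR^-(x)$. For $x<y$, equation \eqref{eq:flow} gives
\begin{equation}\label{eq:strip}
\int_0^t\ind_{\{\cR_s(x)\le0<\cR_s(y)\}}\dd s=\lambda\big(\cR_t(y)-\cR_t(x)-(y-x)\big).
\end{equation}
The left side is the bracket of the difference between the martingale terms of \eqref{eq:tanaka} at $x$ and at $y$. By \eqref{eq:moment} and the Burkholder--Davis--Gundy inequality, $\|\sup_{t\le\zeta_n}|L^y_t-L^x_t|\|_p\le C'_{n,p}|y-x|^{1/2}$ on $[-n,n]$. So $L$ also has a continuous version.

\smallskip
\emph{Step 3: the derivative.}
Apply \eqref{eq:gap} to $\psi(\cR(x))$ and $\psi(\cR(x+h))$, and let $h\downarrow0$. Then $\theta_s\to\ind_{\{\cR_s(x)>0\}}$ whenever $\cR_s(x)\ne0$, which holds $\dd s$- and $\dd M$-almost everywhere. By dominated convergence for stochastic integrals, the exponent converges in probability, locally uniformly in $t$, to
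\[
-2\lambda\int_0^t\ind_{\{\cR_s(x)>0\}}\dd\cR_s(x)=\lambda L_t^x-2\lambda\big(\cR_t^+(x)-x^+\big)=\lambda L_t^x+\log\frac{\psi'(\cR_t(x))}{\psi'(x)}.
\]
The first equality is Tanaka's formula. It follows that $h^{-1}(\cR_t(x+h)-\cR_t(x))\to e^{\lambda L^x_t}$ in probability. With $t\wedge\zeta_n$ in place of $t$, these quotients are bounded in $L^2(\bP)$ by \eqref{eq:moment}, uniformly in $|x|\le n-1$ and $h\le1$. They therefore converge in $L^1(\bP\otimes\dd x)$ on this range. Integrating in $x$ and letting $n\to\infty$ gives \eqref{eq:derivative} for fixed $t,x,y$. Continuity gives it for all of them at once.
\end{proof}

Since $|\cR_t(x)-x-X_t|\le t$, formula \eqref{eq:derivative} shows that $\cR_t$ is an increasing homeomorphism of $\bR$. So $Y$ is well defined and continuous, and $\cR_s(x)\le0$ if and only if $Y_s\ge x$. By \eqref{eq:derivative} and \eqref{eq:strip},
\[
\int_0^t\ind_{\{x\le Y_s<y\}}\dd s=\int_x^y\rho(t,z)\dd z,
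\]
first for rational $x<y$ and then for all $x<y$. Thus $\rho$ is the occupation density of $Y$, and \eqref{eq:flow} holds for all $x$ simultaneously. A monotone class argument and the change of variables $\ell=\rho(s,z)$ give, for Borel $g\ge0$ and all $T\in[0,\infty]$,
\begin{equation}\label{eq:occupation}
\int_0^Tg(\gamma_s)\dd s=\int_\bR\dd z\int_0^Tg(\rho(s,z),z)\,\dd_s\rho(s,z)=\int_\bH g(\ell,z)\ind_{\{\ell\le\rho(T,z)\}}\dd\ell\,\dd z.
\end{equation}

\begin{lemma}\label{l:regimes}
If $\mu\delta+\lambda>0$, then almost surely $Y_t\to-\infty$, and $x\mapsto L^x_\infty$ is finite and continuous. Otherwise $L_\infty^x=\infty$ almost surely for each $x$, so that $\tau_a(x)<\infty$ for $a<\infty$ and $\rho(\infty,\cdot)=1$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose that $\mu\delta+\lambda>0$, so that $X_t+\lambda t\to\infty$. We claim that for each $x$, almost surely $\cR_t(x)>0$ for all large $t$. If $\lambda=-1$, this follows from $\cR_t(x)\ge x+X_t-t$. If $\lambda=1$, then $\cR_{\sigma_m}(x)\ge x+m$. Hence $\cR(x)$ stays positive after $\sigma_m$ on the event
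\[
\Big\{x+m+\inf_{s\ge0}\big(X_{\sigma_m+s}-m+s\big)>0\Big\},
\]
whose probability tends to $1$ as $m\to\infty$. The claim gives $Y_t\to-\infty$. On each half-line $[x,\infty)$, the function $\rho(\infty,\cdot)$ therefore equals $\rho(t,\cdot)$ for some finite random $t$.

Now suppose that $\lambda=-1$ and $\mu\delta\le1$, and let $A_t:=\int_0^t\ind_{\{\cR_s(x)\le0\}}\dd s$. For $m\ge x^-$, \eqref{eq:free} and \eqref{eq:flow} give
\[
0=\cR_{\sigma_m}(-m)\le\cR_{\sigma_m}(x)=x+m-\sigma_m+A_{\sigma_m}.
\]
Along the integers, $\sigma_m-m$ is a nondegenerate random walk whose steps have mean $1/(\mu\delta)-1\in[0,\infty]$, so it is unbounded above. Thus $A_\infty=\infty$, and the martingale in \eqref{eq:tanaka} is unbounded above. The other terms on the right of \eqref{eq:tanaka} are bounded below, so $L^x_\infty=\infty$.
\end{proof}

\subsection{Integration against a white noise}\label{s:walsh}

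We recall what we need from \cite[Chapter 2]{walsh86}. A white noise $\cW$ on $\bH$ is a linear map such that $\cW(g)$ is a centred Gaussian variable of variance $\|g\|^2$ for each $g\in L^2(\bH)$. Given a filtration $(\rG_y)_{y\in\bR}$, we call it a \emph{$\rG$-white noise} if $\cW(g)$ is $\rG_y$-measurable when $g$ lives below $y$, and independent of $\rG_y$ when $g$ lives above $y$.

Fix $x\in\bR$. An elementary integrand has the form $\phi=Zh$, where $h=\ind_{A\times(u,v]}$ with $x\le u<v$ and $A$ of finite measure, and $Z$ is bounded and $\rG_u$-measurable. Its integral is $\phi\cdot\cW:=Z\,\cW(h)$. This map extends to a linear isometry from the closed span $\rL^2$ of the elementary integrands in $L^2(\Omega\times\bH)$ into $L^2(\bP)$.

Let $(S_z:z\ge x)$ be nonnegative, continuous and adapted. Then $\ind_{\{\ell\le S_z\wedge n,\ x<z\le y\}}$ belongs to $\rL^2$, and on the event $\{\max_{[x,y]}S\le n\}$ its integral is by definition $\int_x^y\cW([0,S_z],\dd z)$. In the variable $y$, this is a continuous local martingale with bracket $\int_x^yS_z\dd z$. It is the limit in probability of the sums obtained by freezing $S$ on a fine grid and rounding its values. So it does not depend on the choice of $\rG$, and the integrals below coincide with those of \cite{wang}.

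\section{Removing an Excursion}\label{s:cut}

For $g\in L^2(\bH)$ and a stopping time $T\le\infty$, set
\[
I_T(g):=\int_0^Tg(\gamma_s)\dd\beta_s.
\]
By \eqref{eq:occupation}, the martingale $I(g)$ has bracket at most $\|g\|^2$, and it is unchanged if $g$ is modified on a null set. With the convention $\tau_\infty(x)=\infty$, let
\[
\rE_y:=\sigma\Big(L^z_{\tau_a(x)},\ I_{\tau_a(x)}(g)\ :\ x,z\le y,\ a\in[0,\infty],\ g\in L^2(\bH)\text{ living below }y\Big).
\]
These $\sigma$-fields increase with $y$. The next lemma says that $\rE_y$ can be recovered without observing $\beta$ during a given excursion of $Y$ above $y$.

\begin{lemma}\label{l:cut}
Fix $t\ge0$ and $y\in\bR$. The stopping time $d=d(t):=\inf\{s\ge t:Y_s\le y\}$ is finite, and with $\beta':=\beta_{d+\cdot}-\beta_d$ we have
\[
\rE_y\subseteq\rF_t\vee\sigma(\beta').
\]
\end{lemma}

\begin{proof}
For $s\in[t,d)$ and $z\le y$ we have $\cR_s(z)<0$, so $\cR_s(z)=\cR_t(z)+X_s-X_t$. Hence $d$ is the first time from $t$ on at which $X$ reaches $X_t+\cR_t^-(y)$. It is finite because $M_\infty=\infty$, and
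\begin{equation}\label{eq:state}
X_d=X_t+\cR_t^-(y),\qquad M_d=M_t\vee X_d,\qquad \cR_d(z)=\cR_t(z)+\cR_t^-(y)\quad\text{for }z\le y.
\end{equation}
All these variables are $\rF_t$-measurable. By \eqref{eq:derivative}, we also have $L_d^z=L_t^z$ for $z\le y$.

Let $(\rH_s)$ be the usual augmentation of $\rF_t\vee\sigma(\beta'_r:r\le s)$. Then $\rH_s\subseteq\rF_{d+s}$, and $\beta'$ is a Brownian motion in both filtrations. By \eqref{eq:shift} and \eqref{eq:state}, $X':=X_{d+\cdot}-X_d$ is an $\rH$-semimartingale. For $z\le y$, the process $\psi(\cR_{d+\cdot}(z))$ solves \eqref{eq:xi} driven by $X'$, with an $\rH_0$-measurable initial value. This equation has an $\rH$-adapted solution, and only one solution adapted to $(\rF_{d+s})$. So $\cR_{d+\cdot}(z)$ is $\rH$-adapted for every $z\le y$.

The restriction of $\cR_{d+s}$ to $(-\infty,y]$ determines $Y_{d+s}\wedge y$, and by \eqref{eq:derivative} it determines $L^z_{d+s}$ for $z\le y$. These continuous processes are therefore $\rH$-adapted too. In particular, $g(\gamma_{d+\cdot})$ is $\rH$-predictable whenever $g$ lives below $y$.

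Now consider generators $L^z_T$ and $I_T(g)$ of $\rE_y$, with $T=\tau_a(x)$. On the event $\{L^x_t>a\}\in\rF_t$, they equal the $\rF_t$-measurable variables $L^z_{T\wedge t}$ and $I_{T\wedge t}(g)$. On its complement, $L^x_d=L^x_t\le a$, so $T=d+T'$, where $T':=\inf\{s>0:L^x_{d+s}>a\}$ is an $\rH$-stopping time. Since $g(\gamma_s)=0$ on $[t,d)$, we have there
\[
L_T^z=L^z_{d+T'},\qquad I_T(g)=I_t(g)+\int_0^{T'}g(\gamma_{d+s})\dd\beta'_s.
\]
Both right sides are measurable with respect to $\rH_\infty=\rF_t\vee\sigma(\beta')$.
\end{proof}

\begin{proposition}\label{p:orth}
Let $H$ be an $\rF$-predictable process with $\bE\int_0^\infty|H_s|^2\dd s<\infty$, such that $H_s=0$ whenever $Y_s\le y$. Then
\[
\bE\Big[\int_0^\infty H_s\dd\beta_s\,\Big|\,\rE_y\Big]=0.
\]
\end{proposition}

\begin{proof}
Let $F$ be bounded and $\rE_y$-measurable. By It\^o's representation theorem, $F=\bE F+\int_0^\infty K_s\dd\beta_s$ for some square-integrable predictable $K$. Fix $t$ and use the notation of Lemma~\ref{l:cut}. The variable $F$ is measurable with respect to $\rF_t\vee\sigma(\beta')$, and $\beta'$ is independent of $\rF_d\supseteq\rF_t$. Hence $\bE[F\,|\,\rF_d]=\bE[F\,|\,\rF_t]$, which means that
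\[
\int_t^{d(t)}K_s^2\,\dd s=0\qquad\text{almost surely}.
\]
As $t$ ranges over the nonnegative rationals, the intervals $[t,d(t))$ cover the open set $\{s>0:Y_s>y\}$. So $K$ vanishes almost everywhere on this set, and $\bE[F\int_0^\infty H_s\dd\beta_s]=\bE\int_0^\infty K_sH_s\dd s=0$.
\end{proof}

\section{White Noise and the Ray--Knight Equations}\label{s:noise}

Let $\tG_y$ be generated by the variables $\tW(g)$ with $g$ living below $y$, and put $\rG_y:=\rE_y\vee\tG_y$. Since $\tW$ is independent of $\beta$, Proposition~\ref{p:orth} remains true with $\rG_y$ in place of $\rE_y$.

\begin{proposition}\label{p:noise}
Formula \eqref{eq:W} defines a $\rG$-white noise.
\end{proposition}

\begin{proof}
Suppose that $g$ lives below $y$. Then $I_\infty(g)$ is $\rE_y$-measurable. By Lemma~\ref{l:regimes}, $\rho(\infty,\cdot)$ is either continuous or almost everywhere equal to $1$, so $\widetilde g$ is an $\rE_y$-measurable element of $L^2(\bH)$. It lives below $y$, and hence $\cW(g)$ is $\rG_y$-measurable.

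Suppose that $g$ lives above $y$. Given $\rF_\infty\vee\tG_y$, the variable $\tW(\widetilde g)$ is centred Gaussian. By \eqref{eq:occupation}, its variance is $\|\widetilde g\|^2=\|g\|^2-\int_0^\infty g(\gamma_s)^2\dd s$. Therefore
\[
\bE\big[e^{i\cW(g)}\,\big|\,\rF_\infty\vee\tG_y\big]=e^{-\|g\|^2/2}N_\infty,\qquad
N_t:=\exp\Big(iI_t(g)+\frac12\int_0^tg(\gamma_s)^2\dd s\Big).
\]
The process $N$ is bounded, and $N_\infty=1+i\int_0^\infty N_sg(\gamma_s)\dd\beta_s$. Proposition~\ref{p:orth} gives $\bE[N_\infty\,|\,\rG_y]=1$, so that $\bE[e^{i\cW(g)}\,|\,\rG_y]=e^{-\|g\|^2/2}$. For arbitrary $g\in L^2(\bH)$, the same computation without $\tG_y$ gives $\bE[e^{i\cW(g)}]=e^{-\|g\|^2/2}$. Since $\cW$ is linear, this proves the proposition.
\end{proof}

From now on we fix $x\in\bR$ and $T=\tau_a(x)$, where $a\in[0,\infty)$, or $a\in[0,\infty]$ in the transient regime. The process $(\rho(T,z):z\ge x)$ is $\rG$-adapted by definition, and continuous by Lemma~\ref{l:regimes}.

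\begin{proposition}\label{p:identify}
For each $y\ge x$, almost surely,
\begin{equation}\label{eq:identify}
\int_x^y\cW\big([0,\rho(T,z)],\dd z\big)=\int_0^T\ind_{\{x\le Y_s<y\}}\dd\beta_s.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$, and let $g:=\ind_{[0,n]\times(x,y]}$ and $f(\ell,z):=g(\ell,z)\ind_{\{\ell\le\rho(T,z)\}}$, so that $f\in\rL^2$. We claim that
\begin{equation}\label{eq:covariance}
\bE\big[I_T(g)\,(\phi\cdot\cW)\big]=\bE\int_\bH f\phi\qquad\text{for all }\phi\in\rL^2.
\end{equation}
By linearity and continuity, it suffices to treat an elementary $\phi=Zh$, with $h=\ind_{A\times(u,v]}$ and $u\ge x$. Split $g$ into $g_1:=g\ind_{\{z<u\}}$ and $g_2:=g\ind_{\{z>u\}}$. The variable $ZI_T(g_1)$ is $\rG_u$-measurable, so it is orthogonal to $\cW(h)$. The variable $ZI_T(g_2)$ is measurable with respect to $\rF_\infty\vee\tG_u$, so it is orthogonal to $\tW(\widetilde h)$. The left side of \eqref{eq:covariance} thus equals $\bE[Z\,I_T(g_2)I_\infty(h)]$. By integration by parts and \eqref{eq:occupation},
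\[
I_T(g_2)I_\infty(h)=\int_\bH fh+\int_0^\infty H_s\dd\beta_s,\qquad
H_s:=I_{s\wedge T}(g_2)\,h(\gamma_s)+\ind_{\{s\le T\}}I_s(h)\,g_2(\gamma_s).
\]
The process $H$ vanishes when $Y_s\le u$. It is square-integrable by Doob's inequality, because the brackets of $I(g_2)$ and $I(h)$ are bounded. By Proposition~\ref{p:orth}, its integral is orthogonal to $Z$. This proves \eqref{eq:covariance}.

Take $\phi=f$ in \eqref{eq:covariance}. The two isometries and \eqref{eq:occupation} give
\[
\bE\big[I_T(g)^2\big]=\bE\big[(f\cdot\cW)^2\big]=\bE\int_\bH f^2=\bE\big[I_T(g)\,(f\cdot\cW)\big].
\]
Hence $f\cdot\cW=I_T(g)$. On the event $\{\max_{[x,y]}\rho(T,\cdot)\le n\}$, this is \eqref{eq:identify}: there the integrands $g(\gamma_s)$ and $\ind_{\{x\le Y_s<y\}}$ agree for almost every $s\le T$. These events increase to an event of probability one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
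The white noise property is Proposition~\ref{p:noise}, and the finiteness of $L_\infty$ is in Lemma~\ref{l:regimes}. Let $\Omega_T:=\{T<\infty\}=\{L^x_\infty>a\}$ if $a<\infty$, and $\Omega_T:=\Omega$ if $a=\infty$. In both cases $\Omega_T\in\rG_x$, and we work on this event.

\smallskip
\emph{The equations.}
Let $y\ge x$. If $a<\infty$, then $L^x_T=a$ and $\cR_T(x)=0$. This gives $\cR_T^-(y)=0$ and, by \eqref{eq:free}, $M_T\ge y^-$. If $a=\infty$, the last two relations hold at all large times, by Lemma~\ref{l:regimes}. In both cases \eqref{eq:tanaka} reads
\[
L_T^y=-\frac2\mu\,y^-+2\int_0^T\ind_{\{Y_s\ge y\}}(\dd\beta_s+\delta\,\dd s).
\]
Subtracting the same identity at $x$, we obtain
\[
L_T^y=L_T^x-2\int_0^T\ind_{\{x\le Y_s<y\}}\dd\beta_s+\frac2\mu(x^--y^-)-2\delta\int_x^y\rho(T,z)\dd z.
\]
By Proposition~\ref{p:identify}, this is \eqref{eq:main} for fixed $y$. Both sides of \eqref{eq:main} are continuous in $y$, so it holds for all $y\ge x$ at once.

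\smallskip
\emph{The generators.}
Under $\bP(\,\cdot\,|\,\Omega_T)$, the white noise integral is still a local martingale, with bracket $\int_x^y\kappa(L^z_T)\dd z$. So $V_y:=L^y_T$ is a weak solution of
\[
\dd V_y=2\sqrt{\kappa(V_y)}\,\dd B_y+2\Big(\frac1\mu\ind_{\{y<0\}}-\delta\kappa(V_y)\Big)\dd y,\qquad y\ge x,
\]
where $B$ is a Brownian motion. Since $\kappa$ is locally Lipschitz, the Yamada--Watanabe criterion \cite[Theorem IX.3.5]{ry} gives pathwise uniqueness, and hence uniqueness in law. Thus $V$ is a diffusion with generator $\cA_{1/\mu}$ for $y<0$ and $\cA_0$ for $y\ge0$. For $y\ge x^+$ it is a nonnegative local supermartingale, so it stays at $0$ once it gets there. This proves (i).

For $T=\infty$ the point $x$ is arbitrary, so $(L_\infty^y:y\in\bR)$ is a Markov process. The Markov property at $0$ gives the conditional independence in (ii), and the law of $(L^y_\infty:y\ge0)$ given $L^0_\infty$.

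\smallskip
\emph{The negative half-line.}
Let $m\ge0$. By \eqref{eq:free}, $\cR(-m)$ first reaches $0$ at time $\sigma_m$. From then on it solves \eqref{eq:flow} with starting point $0$ and driving process $X_{\sigma_m+\cdot}-m$, which has the law of $X$. So $L_\infty^{-m}$ has the law of $L_\infty^0$, and $(L_\infty^y:y\le0)$ is a stationary diffusion with generator $\cA_{1/\mu}$. A direct computation gives
\[
\cA_{1/\mu}\varphi=\frac2w\,(\kappa w\varphi')',\qquad w(\ell):=e^{-c\ell}(1-e^{-\ell})^{1/\mu-1},
\]
with $c>0$ as in the theorem. The scale density $1/(\kappa w)$ is bounded below, so the scale function is infinite at $+\infty$. Since $\kappa(\ell)\sim\ell$ at $0$, the argument for squared Bessel processes \cite[Proposition XI.1.5]{ry} shows that the diffusion spends no time at $0$. This point is unattainable if $\mu\le1$, and instantaneously reflecting if $\mu>1$. The diffusion is therefore regular and recurrent, with finite speed measure proportional to $w(\ell)\dd\ell$.

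Such a diffusion has exactly one invariant probability, its normalised speed measure, and is reversible under it; see \cite[Section 4.11]{im} and \cite[Sections V.50 and V.54]{rw}. So $L_\infty^0$ has density proportional to $w$, which means that $\exp(-L^0_\infty)$ has the law $\mathrm{beta}(c,1/\mu)$. By reversibility, $(L_\infty^{-y}:y\ge0)$ is again a diffusion with generator $\cA_{1/\mu}$. This proves (ii).
\end{proof}

\end{document}
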